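\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\def\G{{\mathcal{G}}}
\def\O{{\mathcal{O}}}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Deformations of line arrangements and freeness of $3$-arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an inequality of Miyaoka--Yau type for complex line arrangements
with a non-trivial first order deformation. It shows that such an
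arrangement of $n$ lines with maximal multiplicity $m$ has a line carrying
more than $3n/8$, and at least $(n-m)/2-n^{4/5}$, intersection points.
The constant $1/2$ is optimal. As an application, Terao's conjecture holds
for every non-rigid lattice whose exponents differ by at least
$\min\{n/4-1,\ m+2n^{4/5}\}$. Moreover, every non-rigid free arrangement
has a point of multiplicity greater than $cn$, for an absolute constant $c>0$.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

Let $V=\C^3$ and $S=\C[x,y,z]$. Throughout, $\A$ is a central
\textbf{$3$-arrangement}, regarded as a set of $n$ lines in $\P^2$ which do
not all pass through one point. Choose a defining linear form $\alpha_H$
for each $H\in\A$. We call $\A$ \textbf{free} with \textbf{exponents}
$(1,d_1,d_2)$, $d_1\le d_2$, if
$$
D(\A):=\{\theta\in \mathrm{Der}(S)\mid \theta(\alpha_H)\in S\alpha_H\ (H\in\A)\}
$$
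has a homogeneous $S$-basis with these degrees. Let $m_p$ be the number of
lines through an intersection point $p$, and let $n_H$ be the number of
intersection points on $H$. Put
$$
m:=\max_p m_p,\qquad \nu:=\max_H n_H,\qquad I:=\sum_H n_H=\sum_p m_p .
$$
These numbers depend only on the intersection lattice $L(\A)$.

The \textbf{Terao conjecture} asserts that the same is true of freeness.
Starting from Yoshinaga's criterion \cite{Y}, Abe \cite{A1} proved it when
the Ziegler restriction to a line $H$ is balanced and $d_2-d_1\ge n_H-3$.
Over $\C$ it is also known for divisionally free arrangements
\cite{A2,A3}, and, with computer assistance, for $n\le 18$ and for
$d_1\le 8$ (\cite{AS}; see also \cite{MSS}). Tsujie \cite{Ts} recently
disproved it over $\mathbb{F}_{121}$. Over $\C$ it is open.

It is even unknown whether freeness is constant in a connected family with
constant lattice. Freeness is an open condition in such a family
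\cite{Yu}, but there are warning signs. Some free arrangements which move
in families are not recursively free \cite{ACKN}, and the generic
splitting type of the logarithmic bundle can jump in a family \cite{AAS}.

In this article we use the deformation itself as a source of
combinatorial information. We say that $\A$ is \textbf{rigid} if all its
first order deformations preserving $L(\A)$ are induced by
$\mathrm{PGL}_3(\C)$ (Definition \ref{def}). Members of a non-trivial
connected family are not rigid. Neither is an arrangement which cannot be
defined over a number field.

If $m\le 2n/3$, then Langer's inequality gives $\nu\ge n/3+1$
\cite{L1,Ha}, and equality holds for $(x^r-y^r)(y^r-z^r)(z^r-x^r)=0$.
Our first result says that a single deformation forces much more.

\begin{theorem}\label{main}
If $\A$ is not rigid, then
$$
\nu>\frac{3n}{8}\qquad\mbox{and}\qquad \nu\ge \frac{n-m}{2}-n^{4/5}.
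$$
\end{theorem}

Dually, in a non-rigid configuration of $n$ points of $\P^2$ with at most
$o(n)$ on a line, some point lies on at least $(1/2-o(1))n$ connecting
lines. This is the constant predicted by Dirac's conjecture for real
configurations, and it is optimal (Example \ref{ex}). There is also a
version of Hirzebruch's inequality \cite{Hi}. Let $t_j$ be the number of
points with $m_p=j$.

\begin{theorem}\label{hirz}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ with the following
property. If $\A$ is not rigid, $m\le c(\varepsilon)n$ and $\nu\le 3n/4$,
then $I\ge(1/2-\varepsilon)n^2$. In particular,
$$
t_2\ \ge\ \sum_{j\ge4}\frac{j(j-3)}{2}\,t_j-\varepsilon n^2 .
$$
\end{theorem}

Let us call a lattice \textbf{non-rigid} if at least one of its complex
realizations is not rigid. The two theorems restrict the non-rigid
lattices of free arrangements as follows.

\begin{theorem}\label{free}
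There is an absolute constant $c>0$ with the following property. Let $\A$
be free with exponents $(1,d_1,d_2)$, and let $L(\A)$ be non-rigid.
\begin{itemize}
\item[(1)] If
\begin{equation}\label{gap}
d_2-d_1\ \ge\ \min\{\,n/4-1,\ m+2n^{4/5}\,\},
\end{equation}
then $n_H-1\in\{d_1,d_2\}$ for some $H\in\A$, and every arrangement with
lattice $L(\A)$ is free.
\item[(2)] We have $m>cn$.
\end{itemize}
\end{theorem}

Like the criterion of \cite{A1}, part (1) asks for a gap between the
exponents. Here it is compared with the multiplicity of the points,
rather than with the number of points on a line.

\begin{cor}\label{TC}
Let $L$ be the lattice of a free arrangement which satisfies \eqref{gap}
or $m\le cn$. Then freeness is constant on each connected component of the
realization space of $L$. If $L$ is a counterexample to the Terao
conjecture, then it has only finitely many realizations up to projective
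equivalence, and all of them are rigid and defined over number fields.
\end{cor}

This falls short of the Terao conjecture in two respects. We do not
compare different rigid realizations of one lattice. Nor do we treat
non-rigid lattices for which $m>cn$ and \eqref{gap} fails.

The proof attaches a Higgs bundle of rank four to a deformation. If this
bundle is semistable, the Bogomolov inequality gives the bound. If it is
not, the deformation is induced on most lines by a rational vector field
of small degree, and we analyze that field directly. The Higgs bundle
$\Omega^1\oplus\O$ is Simpson's \cite{Si}. Weights on the lines are used
for Miyaoka--Yau inequalities in \cite{L1,dBP}, and the Kummer cover is
Hirzebruch's \cite{Hi}. The new ingredient is the extension of the
cotangent bundle by the Kodaira--Spencer class, together with the analysis
of its instability. For bounds on the \emph{number} of deformations of
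configurations with many collinear triples, see \cite{DGOS}.

Section one collects definitions and quoted results. Section two proves
the inequality attached to a deformation. Section three proves Theorems
\ref{main} and \ref{hirz}, and section four proves Theorem \ref{free} and
Corollary \ref{TC}.

\section{Preliminaries}

We refer to \cite{OT} for generalities. We use the same letter for a point
of $\P^2$ and for a fixed vector representing it.

\begin{define}\label{def}
A \textbf{deformation} of $\A$ is a family $(\dot\alpha_H)_{H\in\A}$ of
linear forms such that, for each intersection point $p$, there is
$\dot p\in V$ with
$$
\alpha_H(\dot p)+\dot\alpha_H(p)=0\qquad(p\in H\in\A).
$$
It is \textbf{trivial} if there is $M\in\mathrm{End}(V)$ with
$\alpha_H\circ M+\dot\alpha_H\in\C\alpha_H$ for all $H$. The arrangement
is \textbf{rigid} if all its deformations are trivial.
\end{define}

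The \textbf{realization space} $R(L)\subset(\P^{2*})^n$ of a lattice $L$
is defined over $\mathbb{Q}$ by the vanishing and non-vanishing of
$3\times3$ determinants.

\begin{lemma}\label{open}
The $\mathrm{PGL}_3(\C)$-orbit of a rigid arrangement is open in $R(L)$,
and it contains an arrangement defined over a number field.
\end{lemma}

\begin{proof}
Modulo rescaling of the $\alpha_H$, the deformations form the Zariski
tangent space of $R(L)$, and the trivial ones form the tangent space of
the orbit. The orbit is smooth. If the two spaces agree, then $R(L)$ is
smooth along the orbit and has the same dimension there, so the orbit is
open. A non-empty open subset of $R(L)$ has a
$\overline{\mathbb{Q}}$-point.
\end{proof}

We shall use two elementary facts. A line not passing through $p$ meets
the lines through $p$ in distinct points, so
\begin{equation}\label{mnu}
m\le\nu .
\end{equation}
Two points lie on at most one line, so any $j$ intersection points satisfy
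\begin{equation}\label{jpts}
m_{p_1}+\cdots+m_{p_j}\le n+\binom j2 .
\end{equation}

A homogeneous derivation $\eta$ with coefficients of degree $r$ defines a
section of $T_{\P^2}(r-1)$, which depends only on $\eta$ modulo the Euler
derivation. A line $\alpha=0$ is \textbf{invariant} if
$\eta(\alpha)\in S\alpha$. The next lemma is classical; see \cite{Pe}.

\begin{lemma}\label{inv}
Assume that this section has finitely many zeros. If $r=0$, the invariant
lines pass through one point. If $r\ge1$, there are at most $3r$ of them.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. The determinant with rows $(x,y,z)$,
$(\eta x,\eta y,\eta z)$ and $(\eta^2x,\eta^2y,\eta^2z)$ has degree $3r$
and is divisible by each invariant line. If it vanishes identically, the
general leaf of $\eta$ is a line. Only one leaf passes through a general
point, so the leaves form a pencil. As the zeros are isolated, this forces
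$r=0$.
\end{proof}

Write $\chi(\A,t)=(t-1)\chi_0(\A,t)$ and $b:=\sum_p(m_p-1)$. Then
$\chi_0(\A,t)=t^2-(n-1)t+b-(n-1)$. If $\A$ is free, Terao's factorization
theorem gives $\chi_0(\A,t)=(t-d_1)(t-d_2)$, that is,
\begin{equation}\label{fact}
d_1+d_2=n-1,\qquad b=d_1d_2+n-1 .
\end{equation}

\begin{theorem}[\cite{A2}]\label{abe}
Let $H\in\A$. If $\chi_0(\A,n_H-1)=0$, then $\A$ is free. If $\A$ is free,
then $n_H\le d_1+1$ or $n_H=d_2+1$.
\end{theorem}

\begin{theorem}[\cite{L1}, Proposition 11.3.1]\label{langer}
If $m\le 2n/3$, then $I\ge n^2/3+n$.
\end{theorem}

\begin{theorem}[\cite{To,Za}]\label{ST}
There is an absolute constant $C_0$ such that, for $j\ge2$, at most
$C_0(n^2/j^3+n/j)$ points have $m_p\ge j$.
\end{theorem}

Finally, let $Y$ be a smooth complex projective surface and $D_Y$ a simple
normal crossing divisor on it. A \textbf{logarithmic Higgs bundle} is a
vector bundle $\E$ with an $\O_Y$-linear map
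$\varphi:\E\to\E\otimes\Omega^1_Y(\log D_Y)$ such that
$\varphi\wedge\varphi=0$. Its slope semistability is tested on
$\varphi$-invariant subsheaves.

\begin{theorem}[\cite{Mo}; see also \cite{L2,Si}]\label{bog}
If a logarithmic Higgs bundle $\E$ of rank $r$ is slope semistable for an
ample class, then $2r\,c_2(\E)\ge(r-1)c_1(\E)^2$.
\end{theorem}

\section{An inequality attached to a deformation}

Write $u_+:=\max\{u,0\}$. This section proves the following dichotomy.

\begin{prop}\label{key}
Assume that $m\le n/2$. Let $s$ be a rational number with $3<s\le n/3$,
and let $(\dot\alpha_H)$ be a deformation of $\A$. Then at least one of
the following holds.
\begin{itemize}
\item[(1)] We have
$$
I-n\ \ge\ \Bigl(\frac12-\frac1s+\frac3{2s^2}\Bigr)n^2
-\frac12\sum_p\Bigl(m_p-\frac{2n}s\Bigr)_+^2 .
$$
\item[(2)] There are an integer $k\ge0$, a non-zero form $g$ of degree $k$
and a derivation $\eta$ of degree $k+1$ such that the section $(\eta,g)$
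of $T_{\P^2}(k)\oplus\O(k)$ has finitely many zeros, and
$$
\B:=\{H\in\A\mid \eta(\alpha_H)+g\dot\alpha_H\in S\alpha_H\}
$$
satisfies
$$
|\B|\ge\frac{3n}4+\frac ns\Bigl(k+\frac34\Bigr).
$$
In particular, $k\le(s-3)/4$.
\end{itemize}
\end{prop}

\begin{proof}
Put $a:=s/n\le1/3$. Let $X$ be the blow-up of $\P^2$ at all the
intersection points, and let $t$ be their number. Denote by $E_p$ the
exceptional curves, by $\tilde H$ the strict transforms, and by $\ell$ the
pull-back of the class of a line. The divisor
$D:=\sum\tilde H+\sum E_p$ has simple normal crossings, and the
$\tilde H$ are pairwise disjoint.

\medskip
\noindent\textbf{Step 1. The Kodaira--Spencer extension.}
For an intersection point $p$ on $H\in\A$, let $U_{p,H}\subset X$ be the
complement of all components of $D$ other than $E_p$ and $\tilde H$. These
open sets cover $X$. Choose $M_{p,H}\in\mathrm{End}(V)$ with
$$
M_{p,H}\,p=\dot p,\qquad \alpha_H\circ M_{p,H}=-\dot\alpha_H .
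$$
The two requirements are compatible by Definition \ref{def}. Regard
$M_{p,H}$ as a vector field on $\P^2$, hence as a rational vector field
on $X$.

On $U_{p,H}\cap U_{p',H'}$ the difference $M_{p,H}-M_{p',H'}$ is a section
of $T_X(-\log D)$. Indeed, this open set meets $E_p$ only if $p=p'$. In
that case the difference vanishes at $p$, so it lifts to a field tangent
to $E_p$. It meets $\tilde H$ only if $H=H'$, and then the difference is
tangent to $H$.

Let $F$ be the sheaf of pairs $(\omega,h)$, where $\omega$ is a section of
$\Omega^1_X(\log D)$ and $h$ is a rational function, such that
$\omega(M_{p,H})+h$ is regular on $U_{p,H}$. These conditions agree on
overlaps, so we get an exact sequence
$$
0\to\O_X\to F\to\Omega^1_X(\log D)\to0 .
$$

Put $F_0:=\Omega^1_{\P^2}\oplus\O_{\P^2}$. Away from $D$ we have $F=F_0$.
Near a general point of $H$, choose a linear form $\lambda$ not vanishing
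there and put
$$
u:=\alpha_H/\lambda,\qquad \dot u:=\dot\alpha_H/\lambda,\qquad
e_H:=(du,\dot u).
$$
Since $M_{p,H}(u)\equiv-\dot u$ modulo $u$, the sheaf $F$ is generated
there by $F_0$ and $u^{-1}e_H$.

\medskip
\noindent\textbf{Step 2. The Higgs bundle.}
Put $\beta_p:=(1-am_p/2)_+$, and choose $N\ge2$ with $Na\in2\mathbb{Z}$.
Let $f:Y\to X$ be the normalization of $X$ in the field obtained by
adjoining the $N$-th roots of all $\alpha_H/\alpha_{H'}$. This is a Galois
cover, branched with order $N$ along each component of $D$ and nowhere
else. At a node of $D$ it is locally given by
$(w_1,w_2)\mapsto(w_1^N,w_2^N)$, because the point $p$ lies on at least
two lines and not on all of them. Thus $Y$ is smooth,
$D_Y:=f^{-1}(D)_{\rm red}$ has simple normal crossings, and
$f^*\Omega^1_X(\log D)=\Omega^1_Y(\log D_Y)$.

The divisors $(1-a)f^*\tilde H$ and $\beta_pf^*E_p$ are integral and
effective. Using the residues along the $\tilde H$, define vector bundles
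\begin{align*}
\Omega'&:=\ker\Bigl(f^*\Omega^1_X(\log D)\to
\bigoplus_H\O_{(1-a)f^*\tilde H}\Bigr),\\
\Omega_a&:=\Omega'\otimes\O_Y\Bigl(-\sum_p\beta_pf^*E_p\Bigr)
\ \subset\ \Omega^1_Y(\log D_Y).
\end{align*}
Let $F_a\subset f^*F$ be the preimage of $\Omega_a$. It is an extension of
$\Omega_a$ by $\O_Y$. Over a general point of $H$ we have
\begin{equation}\label{local}
F_a=f^*F_0+\O_Y\cdot u^{-a}e_H .
\end{equation}
Put
$$
\E:=F_a\oplus\O_Y .
$$
Let $\varphi$ be zero on the summand $\O_Y$, and let it be the map
$F_a\to\Omega_a\subset\O_Y\otimes\Omega^1_Y(\log D_Y)$ on $F_a$. Then
$(\E,\varphi)$ is a logarithmic Higgs bundle of rank four. It is
equivariant for the Galois group and has the same Chern classes as
$\Omega_a$.

\medskip
\noindent\textbf{Step 3. Chern numbers.}
We write classes on $X$ for their pull-backs and divide all intersection
numbers on $Y$ by $\deg f$. We have
$$
K_X=-3\ell+\sum E_p,\qquad \sum\tilde H=n\ell-\sum m_pE_p,\qquad
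\sum\tilde H^2=n-I,
$$
and $\sum m_p^2=n(n-1)+I$. The residue sequences give
$$
\ch(\Omega')=\ch(\Omega^1_X)+\sum_p(1-e^{-E_p})
+\sum_H\bigl(e^{-(1-a)\tilde H}-e^{-\tilde H}\bigr).
$$
Since $2\ch_2(\Omega^1_X)=(9-t)-2(3+t)$, it follows that
\begin{align*}
c_1(\Omega')&=(s-3)\ell-\sum_p(am_p-2)E_p,\\
c_1(\Omega')^2&=9-6s+a^2n+(4a-a^2)I-4t,\\
2\ch_2(\Omega')&=3-2t+(2a-a^2)(I-n).
\end{align*}
For a bundle of rank two, $4c_2-c_1^2=c_1^2-4\ch_2$, and this number is
unchanged by twisting. Hence
\begin{align*}
4c_2(\E)-c_1(\E)^2&=3-2s+a^2(I-n),\\
c_1(\E)&=(s-3)\ell-\sum_p(am_p-2)_+E_p .
\end{align*}
So the inequality $8c_2(\E)\ge3c_1(\E)^2$ reads
$$
2a^2(I-n)\ge s^2-2s+3-\sum_p(am_p-2)_+^2 ,
$$
which is (1). By Theorem \ref{bog}, it remains to derive (2) under the
assumption that $\E$ is not semistable for any ample class.

\medskip
\noindent\textbf{Step 4. A destabilizing subsheaf.}
Let $\deg$ and $\mu$ denote degree and slope with respect to $\ell$. Then
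$\mu(\E)=(s-3)/4>0$. We claim that there is a saturated, Galois-invariant,
$\varphi$-invariant subsheaf $0\ne\G\subsetneq\E$ with
$\mu(\G)\ge\mu(\E)$.

Suppose not. The slopes lie in a discrete set, so all such subsheaves
satisfy $\mu(\G)\le\mu(\E)-\delta$ for a fixed $\delta>0$. Let $A$ be an
ample class on $X$. The $A$-slopes of subsheaves of $\E$ are bounded above.
So, for small rational $\epsilon>0$, no such subsheaf destabilizes $\E$
for the ample class $\ell+\epsilon A$. A maximal destabilizing Higgs
subsheaf is unique, hence Galois-invariant. Thus $\E$ would be semistable
for this class, contrary to our assumption. This proves the claim.

The kernel of $\varphi$ is a trivial bundle, and its subsheaves have slope
at most $0$. So $\varphi(\G)\ne0$. Being invariant and saturated, $\G$
contains the summand $\O_Y$. Hence $\G=G\oplus\O_Y$, where $G\subset F_a$
is saturated of rank one or two and is not contained in $\ker\varphi$. By
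Galois descent, the generic fiber of $G$ comes from a saturated subsheaf
$G_0\subset F_0$ on $\P^2$.

Let $\B$ be the set of those $H\in\A$ for which $e_H$ lies in the fiber of
$G_0$ at a general point of $H$. Then
\begin{equation}\label{deg}
\deg G=\deg G_0+a|\B| .
\end{equation}
To see this, work at the generic point of $H$, where $G_0$ is a direct
summand of $F_0$. If $H\in\B$, then $G_0$ contains an element congruent to
$e_H$ modulo $uF_0$. Since $a\le1$, we may replace $e_H$ by this element
in \eqref{local}. So $\det G=u^{-a}f^*\det G_0$ there. If $H\notin\B$,
then $e_H$ and a basis of $G_0$ are part of a basis of $F_0$, and
$G=f^*G_0$ there. The exceptional curves have degree zero, so
\eqref{deg} follows.

\medskip
\noindent\textbf{Step 5. The possible cases.}
Suppose that the lines of $\B$ are invariant under a vector field of degree
$r$ with finitely many zeros. By Lemma \ref{inv}, either $r\ge1$ and
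$a|\B|\le 3ar\le r$, or $r=0$ and $a|\B|\le am\le s/2$. In both cases
\begin{equation}\label{fol}
a|\B|<r+\frac{s+1}2 .
\end{equation}

Assume that $G_0$ has rank one. It injects into $\Omega^1_{\P^2}$. The
saturation of its image is the conormal sheaf $\O(-r-2)$ of a vector field
of some degree $r\ge0$ with finitely many zeros. Thus $\deg G_0\le-r-2$.
For $H\in\B$ this conormal sheaf is spanned by $du$ at a general point of
$H$, so $H$ is invariant. By \eqref{deg} and \eqref{fol},
$$
\mu(\G)\le\frac{a|\B|-r-2}2<\frac{s-3}4 ,
$$
a contradiction.

Therefore $G_0$ has rank two. It is the kernel of a map $F_0\to\O(k)$,
given by a section $(\eta,g)$ of $T_{\P^2}(k)\oplus\O(k)$ with finitely
many zeros. We have $\deg G_0=-3-k$. Evaluating the map on $e_H$ shows
that $\B$ is the set described in (2). The inequality
$\mu(\G)\ge\mu(\E)$ becomes
$$
a|\B|\ge k+\frac34(s+1).
$$
If $g=0$, then $\eta$ has degree $r=k+1$ and finitely many zeros, and it
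leaves the lines of $\B$ invariant. Then $a|\B|\ge r+(3s-1)/4$, which
contradicts \eqref{fol} because $s>3$. So $g\ne0$ and $k\ge0$. Dividing by
$a$ gives the bound on $|\B|$, and $|\B|\le n$ gives the bound on $k$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{hirz}}

We first study the second alternative of Proposition \ref{key}. In the
next two lemmas, $k$, $g$, $\eta$ and $\B$ are as in that alternative.

\begin{lemma}\label{loose}
If $H\in\A\setminus\B$, then $n_H\ge|\B|-(k+1)m$.
\end{lemma}

\begin{proof}
Let $p$ be a point lying on at least two lines of $\B$, and let
$\eta(p)\in V$ be the value of $\eta$ at $p$. For each $K\in\B$ through $p$,
$$
0=\alpha_K(\eta(p))+g(p)\dot\alpha_K(p)
=\alpha_K\bigl(\eta(p)-g(p)\dot p\bigr).
$$
Hence $\eta(p)-g(p)\dot p\in\C p$. If $p\in H$, the same computation shows
that $\eta(\alpha_H)+g\dot\alpha_H$ vanishes at $p$. The restriction of
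this form to $H$ is non-zero and has degree $k+1$. So $H$ contains at most
$k+1$ such points. At most $(k+1)m$ lines of $\B$ pass through them, and
the remaining lines of $\B$ meet $H$ in distinct points.
\end{proof}

\begin{lemma}\label{cubic}
Assume that the deformation is not trivial and that $\B=\A$. Then $k\ge1$
and
$$
I\ge\frac{n(n-m)}2-15k^4n .
$$
\end{lemma}

\begin{proof}
If $k=0$, the linear vector field $\eta/g$ shows that the deformation is
trivial. So $k\ge1$.

Choose coordinates such that $z=0$ is a general line, and work in the
chart $z=1$. There $\eta/g$ is a rational vector field $\xi=(P,Q)/g$, where
$P=\eta(x)-x\eta(z)$ and $Q=\eta(y)-y\eta(z)$ have degree at most $k+2$.
For a point $q$ and a vector $v\in\C^2$, put
$$
\Pi(q;v):=\det\Bigl(v,\ \frac{d^2}{d\tau^2}\Big|_{\tau=0}\xi(q+\tau v)\Bigr).
$$
This is the classical cubic form in $v$ which measures the failure of $\xi$
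to move lines to lines. Let $\alpha=0$ be a line with direction $v$, not
contained in $g=0$. Then $\Pi(\,\cdot\,;v)$ vanishes on this line if and
only if $\xi(\alpha)$ restricts to an affine-linear function on it.

For $H\in\A$ not contained in $g=0$ we have
$\xi(\alpha_H)=-\dot\alpha_H$ on $H$. So $\Pi(q;v_H)=0$ for $q\in H$, where
$v_H$ is the direction of $H$. On the other hand, $\Pi\not\equiv0$. Indeed,
$(\eta,g)$ has finitely many zeros, so $(P,Q)\ne0$ at a general point of
the curve $g=0$. On a general line $\alpha=0$ through this point,
$\xi(\alpha)$ has a pole.

The coefficients of $g^3\Pi$ are polynomials of degree at most $3k$. Write
$$
g^3\Pi=w\sum_{j=0}^3w_j\,v_1^jv_2^{3-j},\qquad \gcd(w_0,w_1,w_2,w_3)=1 .
$$
Let $\A'$ consist of the lines of $\A$ not contained in $gw=0$, and put
$n':=|\A'|\ge n-4k$. Let $m'_p$ be the number of lines of $\A'$ through
$p$. If $m'_p\ge4$, then the binary cubic $\sum w_j(p)v_1^jv_2^{3-j}$ has
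four distinct roots, so all $w_j$ vanish at $p$. By B\'ezout's theorem
there are at most $9k^2$ such points. At every other point
$m'_p(m'_p-1)\le2m_p$. Using \eqref{jpts} and $m\le n/2$, we get
$$
n^2-(8k+1)n\le n'(n'-1)=\sum_pm'_p(m'_p-1)
\le2I+m\Bigl(n+\frac{81k^4}2\Bigr)\le 2I+mn+\frac{81}4k^4n .
$$
Since $8k+1+81k^4/4\le30k^4$, the lemma follows.
\end{proof}

\begin{prop}\label{three}
Let $\A$ be non-rigid with $m\le n/2$. Let $s$ be a rational number with
$3<s\le n/3$ and $sm\le2n$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $I\ge(1/2-1/s)\,n^2$.
\item[(b)] $I\ge n(n-m)/2-s^4n/16$.
\item[(c)] For some integer $k$ with $0\le k\le(s-3)/4$,
$$
\nu\ge\frac{3n}4+\frac ns\Bigl(k+\frac34\Bigr)-(k+1)m .
$$
\end{itemize}
\end{prop}

\begin{proof}
Apply Proposition \ref{key} to a non-trivial deformation. Its first
alternative gives (a), since all $(m_p-2n/s)_+$ vanish. In the second
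alternative, if $\B=\A$, then Lemma \ref{cubic} and $k\le s/4$ give (b).
If $\B\ne\A$, then Lemma \ref{loose} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\nu\le3n/8$. Then $I\le3n^2/8$, and $m\le3n/8$ by
\eqref{mnu}. Theorem \ref{langer} gives $n\ge24$. Apply Proposition
\ref{key} to a non-trivial deformation, with $s=20/3$.

In the second alternative we have $k=0$ and $|\B|\ge69n/80$. By Lemma
\ref{cubic}, $\B\neq\A$. Lemma \ref{loose} then gives
$\nu\ge69n/80-3n/8>3n/8$, a contradiction.

So the first alternative holds. Here $2n/s=3n/10$, and
$m_p-3n/10\le3n/40$ for every $p$. By \eqref{jpts} and $n\ge24$, at most
four points have $m_p>3n/10$. If there are four, then
$\sum(m_p-3n/10)_+\le6-n/5<3n/40$. In every case
$\sum(m_p-3n/10)_+^2\le3(3n/40)^2$. Therefore
$$
I>\Bigl(\frac{307}{800}-\frac{27}{3200}\Bigr)n^2=\frac{1201}{3200}n^2>\frac38n^2,
$$
again a contradiction. This proves the first inequality.

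For $n\le4^5$ we have $n^{4/5}\ge n/4$, so the second inequality follows
from the first. For $m>n/2$ it follows from \eqref{mnu}. Otherwise, put
$$
s:=\min\{2n/m,\ \lceil n^{1/5}\rceil\}.
$$
Then $4\le s\le\frac54n^{1/5}\le n/3$, and
$$
n/s\le\max\{m/2,\ n^{4/5}\},\qquad s^4/16\le n^{4/5}.
$$
Apply Proposition \ref{three}. As $\nu\ge I/n$, cases (a) and (b) give the
assertion. In case (c), the bounds $m\le2n/s$ and $k\le(s-3)/4$ give
$$
\nu\ge\frac{3n}4-\frac ns\Bigl(k+\frac54\Bigr)\ge\frac n2-\frac n{2s},
$$
which also gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hirz}]
Fix an integer $s\ge\max\{4,1/\varepsilon\}$, and put
$c(\varepsilon):=s^{-5}$. Since $m\ge2$, the hypothesis forces
$n\ge2s^5$. So Proposition \ref{three} applies. In case (c) we have
$(k+1)m\le sm<3n/(4s)$, hence $\nu>3n/4$, which is excluded. Case (a)
gives $I\ge(1/2-1/s)n^2$. So does case (b), since
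$m/2+s^4/16\le n/s$. The last assertion follows from
$$
2I-n(n-1)=\sum_pm_p(3-m_p)=2t_2-\sum_{j\ge4}j(j-3)t_j .\qedhere
$$
\end{proof}

\begin{example}\label{ex}
(1) Let $\A$ be dual to the $n=r^2$ points of order dividing $r\ge4$ on a
smooth cubic, with a flex as origin. The lattice does not depend on the
cubic, and the points determine the cubic. So $\A$ is not rigid. We have
$m=3$ and $n_H=n/2+O(1)$ for every $H$. Hence the constant $1/2$ in
Theorems \ref{main} and \ref{hirz} is optimal.

(2) For $r\ge2$ and $\lambda\ne0,1$, consider the $n=5r$ lines
$$
(x^r-z^r)(x^r-\lambda z^r)(y^r-z^r)(y^r-\lambda z^r)(x^r-y^r)=0 .
$$
They form a non-trivial family with constant lattice, and $n_H=2r+1$ for
every $H$. So $3/8$ cannot be replaced by a constant larger than $2/5$.
\end{example}

\begin{rem}
Theorem \ref{main} is false in characteristic three. Let $K$ be an
algebraically closed field of this characteristic and let $r\ge4$.
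Restrict all $\mathbb{F}_3$-rational hyperplanes of $K^r$ to a general
three-dimensional subspace. Moving the subspace gives a non-trivial
family. But every intersection point is quadruple, so $n_H=(n-1)/3$ for
all $H$.
\end{rem}

\section{Freeness of non-rigid $3$-arrangements}

We need one more consequence of Lemma \ref{inv}.

\begin{lemma}\label{third}
If $\A$ is free and $m\le2n/3$, then $\nu\le2n/3$.
\end{lemma}

\begin{proof}
Suppose that $3d_1<n$. Modulo the Euler derivation, write the basis
element of degree $d_1$ as $w\eta$, where $w\in S$ and $\eta$ has finitely
many zeros on $\P^2$. Then $\eta$ has degree $r=d_1-\deg w$ and at least
$n-\deg w>3r$ invariant lines in $\A$. By Lemma \ref{inv}, $r=0$ and these
lines are concurrent. Thus $m\ge n-d_1>2n/3$, a contradiction. So
$d_1\ge n/3$, and Theorem \ref{abe} gives $\nu\le d_2+1=n-d_1\le2n/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
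The numbers $m$, $\nu$, $I$ and $b$ depend only on the lattice. So Theorems
\ref{main} and \ref{hirz} apply to them, whichever realization is not
rigid.

(1) By \eqref{fact}, we have $d_1=(n-1-(d_2-d_1))/2$. Hence \eqref{gap}
implies that $d_1\le3n/8$ or $d_1<(n-m)/2-n^{4/5}$. In both cases Theorem
\ref{main} gives a line $H$ with $n_H\ge d_1+1$. By Theorem \ref{abe},
$n_H-1\in\{d_1,d_2\}$, that is, $\chi_0(\A,n_H-1)=0$. This condition
depends only on $L(\A)$, and by Theorem \ref{abe} it implies freeness.

(2) Fix an integer $J\ge\max\{2,128C_0\}$, where $C_0$ is the constant of
Theorem \ref{ST}. Put
$$
\varepsilon:=\frac1{8J},\qquad
c:=\min\Bigl\{c(\varepsilon),\ \frac1{4(J+1)},\ \frac1{128C_0}\Bigr\}.
$$
Suppose that $m\le cn$. Then $n\ge2/c\ge8(J+1)$. By Lemma \ref{third} and
Theorem \ref{hirz},
$$
I\ge(1/2-\varepsilon)n^2 .
$$
Apply Theorem \ref{ST} to the ranges $2^iJ\le m_p<2^{i+1}J$ with
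$2^iJ\le m$. Summing over $i$ gives
$$
\sum_{m_p\ge J}m_p^2\le8C_0\Bigl(\frac{n^2}J+nm\Bigr)\le\frac{n^2}8 .
$$
Since $\sum m_p(m_p-1)=n(n-1)\ge7n^2/8$, the points with $m_p<J$
contribute at least $3n^2/4$ to this sum. For such a point,
$$
m_p(m_p-1)\le2(m_p-1)+J(m_p-2).
$$
Also $\sum_p(m_p-2)=2b-I$, and all terms of this sum are non-negative.
Hence
$$
\frac34n^2\le2b+J(2b-I)\le2(J+1)b-\Bigl(\frac J2-\frac18\Bigr)n^2 ,
$$
and therefore
$$
b\ge\frac{n^2}4+\frac{n^2}{16(J+1)}\ge\frac{n^2}4+\frac n2 .
$$
But \eqref{fact} gives $b\le(n-1)^2/4+n-1<n^2/4+n/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TC}]
Suppose that $L$ is non-rigid. Then $m>cn$ by Theorem \ref{free} (2). So
\eqref{gap} holds, and all realizations of $L$ are free by Theorem
\ref{free} (1).

Otherwise all realizations of $L$ are rigid. By Lemma \ref{open}, the
orbits are open, so they are the connected components of $R(L)$. There are
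finitely many of them, and each contains an arrangement defined over a
number field. Freeness is constant on an orbit, which completes the proof.
\end{proof}

\begin{thebibliography}{DGOS}

\bibitem[A1]{A1} T. Abe, Exponents of $2$-multiarrangements and freeness of
$3$-arrangements. arXiv preprint, 2010.

\bibitem[A2]{A2} T. Abe, Roots of characteristic polynomials and
intersection points of line arrangements. \textit{J. Singul.} \textbf{8}
(2014).

\bibitem[A3]{A3} T. Abe, Divisionally free arrangements of hyperplanes.
\textit{Invent. Math.} \textbf{204} (2016).

\bibitem[ACKN]{ACKN} T. Abe, M. Cuntz, H. Kawanoue and T. Nozawa,
Non-recursive freeness and non-rigidity. \textit{Discrete Math.}
\textbf{339} (2016).

\bibitem[AAS]{AAS} C. Anghel, C. Anghel and R. Stan, Counterexamples to the
generalized Terao conjecture for 21 lines. arXiv:2612.11666.

\bibitem[AS]{AS} C. Anghel and R. Stan, Generic splitting types and Terao's
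conjecture for seventeen and eighteen lines. arXiv:2611.21506.

\bibitem[dBP]{dBP} M. de Borbon and D. Panov, A Miyaoka--Yau inequality for
hyperplane arrangements in $\mathbb{CP}^n$. arXiv:2411.09573.

\bibitem[DGOS]{DGOS} Z. Dvir, A. Garg, R. Oliveira and J. Solymosi, Rank
bounds for design matrices with block entries and geometric applications.
\textit{Discrete Anal.} (2018).

\bibitem[Ha]{Ha} Z. Han, A note on the weak Dirac conjecture.
\textit{Electron. J. Combin.} \textbf{24} (2017).

\bibitem[Hi]{Hi} F. Hirzebruch, Arrangements of lines and algebraic
surfaces. In: \textit{Arithmetic and Geometry II}, Progr. Math.
\textbf{36}, Birkh\"auser, 1983.

\bibitem[L1]{L1} A. Langer, Logarithmic orbifold Euler numbers of surfaces
with applications. \textit{Proc. London Math. Soc.} \textbf{86} (2003).

\bibitem[L2]{L2} A. Langer, The Bogomolov--Miyaoka--Yau inequality for
logarithmic surfaces in positive characteristic. \textit{Duke Math. J.}
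\textbf{165} (2016).

\bibitem[Mo]{Mo} T. Mochizuki, Kobayashi--Hitchin correspondence for tame
harmonic bundles and an application. \textit{Ast\'erisque} \textbf{309}
(2006).

\bibitem[MSS]{MSS} F. Monteiro, H. N. S\'a Earp and T. S. R. Silva,
Foliations, free cores, and Terao's conjecture for seventeen lines.
arXiv:2611.14689.

\bibitem[OT]{OT} P. Orlik and H. Terao, \textit{Arrangements of
Hyperplanes}. Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[Pe]{Pe} J. V. Pereira, Vector fields, invariant varieties and
linear systems. \textit{Ann. Inst. Fourier} \textbf{51} (2001).

\bibitem[Si]{Si} C. Simpson, Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization.
\textit{J. Amer. Math. Soc.} \textbf{1} (1988).

\bibitem[To]{To} C. D. T\'oth, The Szemer\'edi--Trotter theorem in the
complex plane. \textit{Combinatorica} \textbf{35} (2015).

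\bibitem[Ts]{Ts} S. Tsujie, A counterexample to Terao's conjecture for free
hyperplane arrangements over $\mathbb{F}_{121}$. arXiv:2611.35004.

\bibitem[Y]{Y} M. Yoshinaga, On the freeness of $3$-arrangements.
\textit{Bull. London Math. Soc.} \textbf{37} (2005).

\bibitem[Yu]{Yu} S. Yuzvinsky, Free and locally free arrangements with a
given intersection lattice. \textit{Proc. Amer. Math. Soc.} \textbf{118}
(1993).

\bibitem[Za]{Za} J. Zahl, A Szemer\'edi--Trotter type theorem in
$\mathbb{R}^4$. \textit{Discrete Comput. Geom.} \textbf{54} (2015).

\end{thebibliography}

\end{document}
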